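\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{assump}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Optimal decay rates on graphs]{Optimal decay rates for generalized subharmonic functions on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best exponent in the Li--Wang decay estimate on weighted graphs with an intrinsic metric, in terms of the jump size, the degree bound and the bottom of the spectrum. This improves a theorem of Hua and Lu, and the new exponent is attained for every value of the parameters. We also determine the best exponent in $\ell^p$ for every $1<p<\infty$, and prove a version for unbounded jumps.
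\end{abstract}

\maketitle

\section{Introduction}

On a complete noncompact Riemannian manifold, a spectral gap forces exponential behaviour at infinity. Brooks \cite{B81,B84} proved this for the volume, and Li and Wang \cite{LW} proved it for functions. Let $\Pi$ be an end, $\mu_1(\Pi)$ the bottom of its Dirichlet spectrum, and $r$ the distance from a fixed point. Suppose that $f\ge0$ and $\Delta f\ge-\mu f$ on $\Pi$, where $\mu<\mu_1(\Pi)$, and put $a=\sqrt{\mu_1(\Pi)-\mu}$. The Li--Wang estimate says that
\begin{equation}\label{eq:LW}
\int_{\Pi\cap\{r\le R\}}f^2e^{-2ar}=o(R)\quad\Longrightarrow\quad\int_{\Pi\cap\{R\le r\le R+1\}}f^2=O(e^{-2aR}).
\end{equation}
A larger $a$ would both weaken the hypothesis and strengthen the conclusion, and on manifolds this value is the best possible. Hua and Lu \cite{HL} proved an analogue of \eqref{eq:LW} on graphs, with an exponent that they showed to be sharp for the normalized Laplacian. In this paper we find the best exponent for general Laplacians, first in $\ell^2$ and then in every $\ell^p$.

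Let $G=(V,E,m,w)$ be a countably infinite connected graph with vertex weights $m_x>0$ and symmetric edge weights $w_{xy}\ge0$, where $w_{xy}>0$ exactly when $x\sim y$. We assume that $\Deg(x):=m_x^{-1}\sum_yw_{xy}$ is finite for each $x$. Put $\nabla_{xy}u=u(y)-u(x)$ and
\[
\Delta u(x)=\frac1{m_x}\sum_yw_{xy}\nabla_{xy}u,\qquad Q(u)=\frac12\sum_{x,y}w_{xy}|\nabla_{xy}u|^2 .
\]
We abbreviate $\sum_{x\in U}u(x)m_x$ to $\sum_Uum$, and set $|U|=\sum_Um$. Throughout, $\Pi\subset V$ is an infinite set whose boundary $\partial\Pi=\{y\notin\Pi:y\sim x\text{ for some }x\in\Pi\}$ is finite. The main example is an \emph{end}, that is, an infinite component of the complement of a finite set. Let $\overline\Pi=\Pi\cup\partial\Pi$, let $C_0(\Pi)$ be the space of functions with finite support in $\Pi$, and let
\[
\mu_1(\Pi)=\inf\Big\{Q(u):u\in C_0(\Pi),\ \sum u^2m=1\Big\}.
\]
We call $f:\overline\Pi\to[0,\infty)$ \emph{$\mu$-subharmonic} if $\Delta f$ is finite and $\Delta f\ge-\mu f$ on $\Pi$. The absolute value of any solution of $\Delta u=-\mu u$ is an example.

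A metric $\rho$ on $V$ may vanish off the diagonal. It is \emph{intrinsic} \cite{FLW} if $\sum_yw_{xy}\rho^2(x,y)\le m_x$ for all $x$, and its \emph{jump size} is $\sup_{x\sim y}\rho(x,y)$. Fix $x_0\in V$ and write
\[
r=\rho(\cdot,x_0),\qquad B_R=\{r\le R\},\qquad\Pi_{R}^{R'}=\Pi\cap\{R\le r\le R'\}.
\]
The letter $R_0$ denotes any number $R_0\ge0$ with $\partial\Pi\subset B_{R_0}$.

\begin{assump}\label{ass}
The parameters satisfy $0<s<\infty$, $0\le\lambda<D\le\infty$ and $\mu<\lambda$, and
\begin{enumerate}[(i)]
\item $\rho$ is intrinsic, its balls are finite, and its jump size is at most $s$;
\item $\Deg\le D$ on $\Pi$, and $\mu_1(\Pi)\ge\lambda$.
\end{enumerate}
\end{assump}

With $D=\infty$ and $\lambda=\mu_1(\Pi)$, condition (ii) is empty, and for an end these are the hypotheses of \cite[Theorem 1.2]{HL}. The exponent obtained there is
\begin{equation}\label{eq:HL}
a_{\mathrm{HL}}=\frac1s\log\big(1+s\sqrt{2(\lambda-\mu)}\big).
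\end{equation}
The normalized Laplacian with the combinatorial distance has $s=D=1$. It is treated in \cite{HL} by a separate argument, which gives the exponent $\arcosh\frac{1-\mu}{1-\lambda}$. Our main result is the following.

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass}, define $a>0$ by
\begin{equation}\label{eq:a}
\cosh(as)=1+\frac{\lambda-\mu}{\sigma},\qquad\sigma=\min\{s^{-2},\,D-\lambda\}.
\end{equation}
Let $f$ be $\mu$-subharmonic, and suppose that
\begin{equation}\label{eq:growth}
\liminf_{R\to\infty}\sum_{\Pi_R^{R+3s}}f^2e^{-2ar}m=0 .
\end{equation}
Then for all $R\ge R_0+2s$, with $C=4e^{4as}\coth^2(as)$,
\begin{equation}\label{eq:main}
\sum_{\Pi\cap\{r\ge R\}}f^2m\le\frac{1}{\cosh^2\big(a(R-R_0-2s)\big)}\sum_{\Pi\cap\{r>R_0\}}f^2m\le Ce^{-2a(R-R_0)}\sum_{\Pi_{R_0}^{R_0+3s}}f^2m .
\end{equation}
\end{thm}

We write $A\asymp B$ if $A/B$ lies between two positive constants for all large $R$.

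\begin{thm}\label{thm:sharp}
For all $s,D,\lambda,\mu$ as in Assumption~\ref{ass}, there are a weighted tree, a metric and an end $\Pi$ that satisfy the assumption with $\mu_1(\Pi)=\mu_1(V)=\lambda$, and $\mu$-subharmonic functions $f_+$ and $f_-$ such that, with $a$ given by \eqref{eq:a},
\[
\sum_{\Pi_R^{R+3s}}f_\pm^2m\asymp e^{\pm2aR}.
\]
\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item By Theorem~\ref{thm:sharp}, the factor $e^{-2aR}$ in \eqref{eq:main} cannot be replaced by any $o(e^{-2aR})$, and ``$=0$'' in \eqref{eq:growth} cannot be replaced by ``$<\infty$''.
\item Put $\varepsilon=s^2(\lambda-\mu)$. For $D=\infty$ we have $e^{as}=1+\varepsilon+\sqrt{2\varepsilon+\varepsilon^2}$, whereas $e^{a_{\mathrm{HL}}s}=1+\sqrt{2\varepsilon}$. So $a>a_{\mathrm{HL}}$ always, and $a/a_{\mathrm{HL}}\to2$ as $\varepsilon\to\infty$. For $s=D=1$, formula \eqref{eq:a} gives the sharp exponent of \cite{HL}.
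\item The first inequality in \eqref{eq:main} can be asymptotically an equality as $s\to0$, see Example~\ref{ex:const}. We do not determine the best constant for fixed $s$.
\end{enumerate}
\end{rem}

In $\ell^p$ the best exponent is characterized by an inequality in two real variables.

\begin{defi}\label{def:ap}
Let $1<p<\infty$ and $\gamma=|1-2/p|$. A number $a>0$ is \emph{$p$-admissible} if there are $\theta,\eta,\kappa\ge0$ with $\mu+\eta D+\kappa\le\theta\lambda$ such that
\begin{equation}\label{eq:adm}
\cosh(at+\gamma z)\le\theta+(1-\theta+\eta+\kappa t^2)\cosh z\qquad(0\le t\le s,\ z\ge0).
\end{equation}
If $D=\infty$ we require $\eta=0$ and read $\eta D=0$. Let $a_p$ be the supremum of the $p$-admissible numbers, and $a_p=0$ if there are none.
\end{defi}

\begin{thm}\label{thm:lp}
Let $1<p<\infty$.
\begin{enumerate}[(i)]
\item Suppose that Assumption~\ref{ass} holds and $a=a_p>0$. If $f$ is $\mu$-subharmonic and $\liminf_{R\to\infty}\sum_{\Pi_R^{R+3s}}f^pe^{-par}m=0$, then
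\[
\sum_{\Pi\cap\{r\ge R\}}f^pm\le Ce^{-paR}\sum_{\Pi_{R_0}^{R_0+3s}}f^pe^{par}m\qquad(R\ge R_0+3s),
\]
where $C$ depends only on $p,s,D,\lambda,\mu$.
\item For all $s,D,\lambda,\mu$ as in Assumption~\ref{ass}, every $a>a_p$ and either sign, there are a graph, a metric and an end that satisfy the assumption, and a $\mu$-subharmonic function $f$ with $\sum_{\Pi_R^{R+3s}}f^pm\asymp e^{\pm paR}$.
\end{enumerate}
\end{thm}

Thus $a_p$ cannot be increased in the hypothesis or in the conclusion of (i), and when $a_p=0$ no positive exponent works. We show in Proposition~\ref{prop:ap} that $a_2$ is the number in \eqref{eq:a}, that for $D=\infty$ one has $a_p>0$ exactly when $\mu<4(p-1)\lambda/p^2$, and that
\begin{equation}\label{eq:closed}
a_p=\Big(\arcosh\frac{1-\mu}{1-\lambda}-\Big|1-\frac2p\Big|\arcosh\frac1{1-\lambda}\Big)_+\qquad\text{if }s=D=1,\ \mu\ge0 .
\end{equation}
We have no closed formula for $a_p$ in general.

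The bound on the jump size cannot simply be dropped (Example~\ref{ex:jump}), but an exponential moment can replace it. Since annuli may now be empty, the growth condition is stated as a sum over $\Pi$. The graph need not be locally finite.

\begin{thm}\label{thm:jump}
Let $\rho$ be any metric with finite balls, let $\mu<\mu_1(\Pi)$, and let $a>0$ satisfy
\begin{equation}\label{eq:moment}
\sum_yw_{xy}\big(\cosh(a\rho(x,y))-1\big)\le(\mu_1(\Pi)-\mu)\,m_x\qquad(x\in\overline\Pi).
\end{equation}
If $f$ is $\mu$-subharmonic and $\sum_\Pi f^2e^{-2ar}m<\infty$, then $\sum_{\Pi\setminus B_R}f^2m=O(e^{-2aR})$.
\end{thm}

Several ingredients come from earlier work. Our cut-off function, and the use of an exponential weight with a flat part, are taken from \cite{HL}. The way $\cosh(as)-1$ enters is the same as in the Davies--Gaffney--Grigor'yan lemma of Bauer, Hua and Yau \cite{BHY}. Integrating that lemma in time bounds the resolvent with every exponent below the one in \eqref{eq:a} for $D=\infty$. Bounds involving $\cosh$ of a distance occur in the eigenvalue estimates of Friedman and Tillich \cite{FT}. Keller and Pogorzelski \cite{KP} prove Agmon estimates on graphs under a strict eikonal inequality, while our exponents correspond to the case of equality. For $p\ne2$, Meglioli and Punzo \cite{MP} prove uniqueness in weighted $\ell^p$ spaces on graphs, and Al\'ias, Colombo and Rigoli \cite{ACR} find sharp $L^p$ growth rates on manifolds, in both cases for positive potentials. The steps added here are the comparison in Lemma~\ref{lem:pair}, the reduction of the $\ell^p$ problem to \eqref{eq:adm}, and the extremal graphs, which for general $p$ come from the dual of \eqref{eq:adm}.

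We give two applications. In the first, $\Delta$ is the self-adjoint operator associated with the closure of $Q$ on $C_0(V)$, and $g_\mu=(-\Delta-\mu)^{-1}1_{\{x_0\}}$.

\begin{coro}\label{cor:res}
Let Assumption~\ref{ass} hold with $\Pi=V$, and let $a$ be given by \eqref{eq:a}. For all $A,B\subset V$ with $\rho(A,B)\ge2s$,
\[
\big\|1_A(-\Delta-\mu)^{-1}1_B\big\|_{\ell^2\to\ell^2}\le\frac{1}{(\lambda-\mu)\cosh\big(a(\rho(A,B)-2s)\big)} .
\]
This decay rate is attained on the tree of Theorem~\ref{thm:sharp}. Moreover, $\sum_{V\setminus B_R}g_\mu^pm=O(e^{-pa_pR})$ whenever $a_p>0$.
\end{coro}

The constant function behaves better than a general subharmonic function. Its exponent is $\sqrt{2\lambda}$, which exceeds \eqref{eq:a} for $\mu=0$ and $D=\infty$, and no bound on the jumps is needed.

\begin{thm}\label{thm:vol}
Let $\rho$ be an intrinsic metric with finite balls. Suppose that $\mu_1(\Pi)\ge\lambda>0$, and put $b=\sqrt{2\lambda}$. Then there are $c,C>0$ such that, for large $R$,
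\[
|\Pi\cap B_R|\ge ce^{2bR}\ \text{ if }|\Pi|=\infty,\qquad|\Pi\setminus B_R|\le Ce^{-2bR}\ \text{ if }|\Pi|<\infty .
\]
The exponent $b$ cannot be increased.
\end{thm}

The corresponding bounds for the logarithmic growth and decay rates of the volume are due to Haeseler, Keller and Wojciechowski \cite{HKW} and to Shiozawa \cite{Sh}. Theorem~\ref{thm:vol} adds that they hold with no subexponential loss.

Section~2 explains the main test function on manifolds, and Section~3 contains the basic inequalities on graphs. Theorems~\ref{thm:main} and~\ref{thm:jump} are proved in Section~4, and Theorem~\ref{thm:lp}(i) in Section~5. The examples are in Section~6 and the applications in Section~7.

\section{The model case of manifolds}

The first inequality in \eqref{eq:main} has a simple continuous counterpart.

\begin{prop}
Let $\Pi$ be an end of a complete manifold with respect to $B_{R_0}$. Let $f\in L^2(\Pi)$ be smooth and nonnegative with $\Delta f\ge-\mu f$, and suppose that $a^2=\mu_1(\Pi)-\mu>0$. Then for $R_1>R_0$ and $L>0$,
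\[
\cosh^2(aL)\int_{\Pi\cap\{r\ge R_1+L\}}f^2\le\int_{\Pi\cap\{r\ge R_1\}}f^2 .
\]
\end{prop}

\begin{proof}
Integration by parts gives $a^2\int\varphi^2f^2\le\int|\nabla\varphi|^2f^2$ for Lipschitz $\varphi$ with compact support in $\Pi$. Take $\varphi=\sinh(a\tau)$ with $\tau=\min\{(r-R_1)_+,L,(R'-r)_+\}$. Where $0<\tau<L$ we have $|\nabla\varphi|^2-a^2\varphi^2\le a^2$. Hence
\[
\sinh^2(aL)\int_{\Pi\cap\{\tau=L\}}f^2\le\int_{\Pi\cap\{0<\tau<L\}}f^2 .
\]
Let $R'\to\infty$ and add $\int_{\Pi\cap\{r\ge R_1+L\}}f^2$ to both sides.
\end{proof}

On a graph, the pair $(\varphi,|\nabla\varphi|/a)$ is replaced by the pair $(\varphi,\psi)$ of Lemma~\ref{lem:pair}.

\section{Calculus on graphs}

We extend $f$ by zero outside $\overline\Pi$. Green's formula states that
\begin{equation}\label{eq:green}
\frac12\sum_{x,y}w_{xy}\nabla_{xy}f\,\nabla_{xy}v=-\sum v\,\Delta f\,m\qquad(v\in C_0(\Pi)).
\end{equation}
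Since $|\nabla_{xy}(f\varphi)|^2=\nabla_{xy}f\,\nabla_{xy}(f\varphi^2)+f(x)f(y)|\nabla_{xy}\varphi|^2$, it gives the well-known ground state identity
\begin{equation}\label{eq:gs}
Q(f\varphi)=-\sum\varphi^2f\,\Delta f\,m+\frac12\sum_{x,y}w_{xy}f(x)f(y)|\nabla_{xy}\varphi|^2\qquad(\varphi\in C_0(\Pi)).
\end{equation}
In particular, if $u\ge0$ is positive on $\Pi$ and $\Delta u\le-\lambda u$ there, then $\mu_1(\Pi)\ge\lambda$.

For $U\subset V$, consider the condition
\begin{equation}\label{eq:K}
\sum_{x,y\in U}w_{xy}\big(\cosh(a\rho(x,y))-1\big)v(x)v(y)\le(\lambda-\mu)\sum_Uv^2m\qquad\text{for all }v\ge0 .
\end{equation}

\begin{lemma}\label{lem:K}
Under Assumption~\ref{ass}, the number $a$ in \eqref{eq:a} satisfies \eqref{eq:K} with $U=\Pi$. Under \eqref{eq:moment}, condition \eqref{eq:K} holds with $U=\overline\Pi$ and $\lambda=\mu_1(\Pi)$.
\end{lemma}

\begin{proof}
The second claim follows from $2v(x)v(y)\le v(x)^2+v(y)^2$. For the first, monotone convergence allows us to take $v\in C_0(\Pi)$. On edges, $\cosh(a\rho)-1\le s^{-2}\rho^2(\cosh(as)-1)$. As $\rho$ is intrinsic, the left side of \eqref{eq:K} is at most $s^{-2}(\cosh(as)-1)\sum v^2m$. If $D<\infty$, it is also at most $(D-\lambda)(\cosh(as)-1)\sum v^2m$, because
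\[
\sum_{x,y}w_{xy}v(x)v(y)=\sum\Deg\cdot v^2m-Q(v)\le(D-\lambda)\sum v^2m .
\]
Finally, $\sigma(\cosh(as)-1)=\lambda-\mu$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $\mu<\lambda\le\mu_1(\Pi)$, let \eqref{eq:K} hold, and let $f$ be $\mu$-subharmonic. Suppose that $\varphi\in C_0(\Pi)$, that $\psi\ge0$ vanishes outside $U$, and that
\begin{equation}\label{eq:pair}
|\nabla_{xy}\varphi|\le2\sinh\frac{a\rho(x,y)}2\,\sqrt{\psi(x)\psi(y)}\qquad(x\sim y).
\end{equation}
Then $\sum f^2\varphi^2m\le\sum f^2\psi^2m$.
\end{lemma}

\begin{proof}
By \eqref{eq:gs} and \eqref{eq:pair},
\[
(\lambda-\mu)\sum f^2\varphi^2m\le\sum_{x,y}w_{xy}\big(\cosh(a\rho(x,y))-1\big)(f\psi)(x)\,(f\psi)(y).
\]
Apply \eqref{eq:K} to $v=f\psi$.
\end{proof}

To check \eqref{eq:pair} we use
\begin{align}
|e^X-e^Y|&=2\sinh\tfrac{|X-Y|}2\,\sqrt{e^Xe^Y},\label{eq:exp}\\
|\sinh X-\sinh Y|&=2\sinh\tfrac{|X-Y|}2\cosh\tfrac{X+Y}2\le2\sinh\tfrac{|X-Y|}2\,\sqrt{\cosh X\cosh Y}.\label{eq:sinh}
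\end{align}

\section{Proof of the main theorem}

For $L\ge R_0+3s$ put
\begin{equation}\label{eq:chi}
\chi=1_\Pi\min\Big\{1,\frac{(r-R_0-s)_+}s,\frac{(L+2s-r)_+}s\Big\},\qquad Z=\Pi_{R_0}^{R_0+3s}\cup\Pi_L^{L+3s}.
\end{equation}
Under Assumption~\ref{ass}, an edge that leaves $\Pi$ lies in $B_{R_0+s}$, so $\chi$ vanishes at both of its ends. Therefore $|\nabla_{xy}\chi|\le\rho(x,y)/s$ on every edge, and both ends of an edge with $\nabla_{xy}\chi\ne0$ lie in $Z$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: $f\in\ell^2(\Pi,m)$.} Let $R_0+4s\le R\le L$, and put
\[
h=-a(r-R)_+,\qquad Y=\Pi\cap\{R-s<r<L\},\qquad M=1+\frac1{as}.
\]
We claim that $\varphi=\chi e^h$ and $\psi=(M1_Z+1_Y)e^h$ satisfy \eqref{eq:pair}. On an edge with $\nabla_{xy}\chi\ne0$, label the ends so that $h(y)\le h(x)$. Then
\[
|\nabla_{xy}\varphi|\le|\nabla_{xy}e^h|+e^{h(y)}\frac{\rho(x,y)}s\le2M\sinh\frac{a\rho(x,y)}2\,\sqrt{e^{h(x)}e^{h(y)}}
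\]
by \eqref{eq:exp}, and $\psi=Me^h$ at both ends. On an edge with $\nabla_{xy}\chi=0$ and $\nabla_{xy}\varphi\ne0$, both ends lie in $\Pi\cap\{R-s<r<L+2s\}$. There $\psi\ge e^h$, and \eqref{eq:exp} applies directly. This proves the claim.

We have $\varphi=\psi$ on $Y$, so Lemmas~\ref{lem:K} and~\ref{lem:pair} give
\[
\sum_{\Pi\cap\{R_0+3s<r\le R-s\}}f^2m\le M^2\sum_{\Pi_{R_0}^{R_0+3s}}f^2m+M^2e^{2aR}\sum_{\Pi_L^{L+3s}}f^2e^{-2ar}m .
\]
By \eqref{eq:growth}, the last term tends to zero along a sequence $L\to\infty$. Now let $R\to\infty$.

\emph{Step 2: the estimate.} Let $L>0$, let $R'$ be large, and put
\[
\tau=1_\Pi\min\{(r-R_0-s)_+,\,L,\,(R'-r)_+\}.
\]
Then $|\nabla_{xy}\tau|\le\rho(x,y)$ on edges. The set $S$ of all ends of edges with $\nabla_{xy}\tau\ne0$ satisfies
\[
S\subset\Pi\cap\big(\{R_0<r<R_0+L+2s\}\cup\{r>R'-L-s\}\big).
\]
By \eqref{eq:sinh}, the functions $\varphi=\sinh(a\tau)$ and $\psi=1_S\cosh(a\tau)$ satisfy \eqref{eq:pair}. Since $\psi^2-\varphi^2=1$ on $S$, Lemma~\ref{lem:pair} gives
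\[
\sum_{\Pi\setminus S}f^2\sinh^2(a\tau)\,m\le\sum_Sf^2m .
\]
Let $R'\to\infty$ and use Step 1. With $R=R_0+L+2s$, we obtain
\begin{equation}\label{eq:key}
\sinh^2(aL)\sum_{\Pi\cap\{r\ge R\}}f^2m\le\sum_{\Pi\cap\{R_0<r<R\}}f^2m .
\end{equation}
Adding $\sum_{\Pi\cap\{r\ge R\}}f^2m$ to both sides gives the first inequality in \eqref{eq:main}, which is trivial for $R=R_0+2s$. The case $L=s$ of \eqref{eq:key} gives
\[
\sum_{\Pi\cap\{r>R_0\}}f^2m\le\coth^2(as)\sum_{\Pi_{R_0}^{R_0+3s}}f^2m .
\]
The second inequality follows because $\cosh t\ge e^t/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Let $F=\overline\Pi\cap B_{R_0}$, a finite set containing $\partial\Pi$. For $R>R_0$ and $R'>R+2$ put
\begin{equation}\label{eq:h}
h=a\min\{r,\,R,\,R+R'-r\},
\end{equation}
and let $X=\Pi_{R+1}^{R'-1}$. For $\varepsilon>0$ let $\varphi=1_{\Pi\setminus F}(e^h-\varepsilon)_+$, which belongs to $C_0(\Pi)$. Define $\psi=M$ on $F$, $\psi=e^{h-a}$ on $X$, $\psi=e^h$ on the rest of $\Pi$, and $\psi=0$ outside $\overline\Pi$. The constant $M$ is chosen so that
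\begin{equation}\label{eq:M}
e^{ar+a}\le4M\sinh^2\frac{a(r-R_0)}2\qquad\text{on }V\setminus B_{R_0}.
\end{equation}
This is possible because balls are finite, so that $r-R_0$ is bounded away from zero outside $B_{R_0}$. Note that $M$ does not depend on $R$, $R'$ or $\varepsilon$.

We check \eqref{eq:pair}. On an edge inside $\Pi\setminus F$ we have $|\nabla_{xy}\varphi|\le|\nabla_{xy}e^h|$. If neither end is in $X$, use \eqref{eq:exp}. If both are, then $\nabla_{xy}h=0$. If exactly one is, then $|\nabla_{xy}h|\le a(\rho(x,y)-1)_+$, so
\[
\sinh\tfrac12|\nabla_{xy}h|\le e^{-a/2}\sinh\tfrac12a\rho(x,y),
\]
and \eqref{eq:exp} applies again. An edge that leaves $\Pi\setminus F$ from $x$ ends at some $y\in F$. Then $\rho(x,y)\ge r(x)-R_0$, and \eqref{eq:pair} follows from \eqref{eq:M} and $h\le ar$. On all other edges $\varphi$ vanishes.

Apply Lemma~\ref{lem:pair} with $U=\overline\Pi$ and let $\varepsilon\to0$. By hypothesis $\sum_\Pi f^2e^{2h}m<\infty$, so we may cancel the common terms:
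\[
(1-e^{-2a})\,e^{2aR}\sum_Xf^2m\le M^2\sum_Ff^2m .
\]
Let $R'\to\infty$.
\end{proof}

\section{Estimates in $\ell^p$}

Note that $1-\gamma^2=4(p-1)/p^2$.

\begin{prop}\label{prop:ap}
\begin{enumerate}[(i)]
\item If $a_p>0$, then $a_p$ is $p$-admissible.
\item The number $a_2$ is given by \eqref{eq:a}.
\item If $\mu<(1-\gamma^2)\lambda$, then $a_p>0$. If $D=\infty$, the converse holds, and for $p\ne2$ inequality \eqref{eq:adm} with $a>0$ forces $\theta<1-\gamma^2$.
\item Formula \eqref{eq:closed} holds.
\end{enumerate}
\end{prop}

\begin{proof}
Taking $t=0$ and $z\to\infty$ in \eqref{eq:adm}, and then $t=s$ and $z=0$, we find
\begin{equation}\label{eq:nec}
\theta\le1+\eta,\qquad\cosh(as)\le1+\eta+\kappa s^2 .
\end{equation}
The first inequality implies $\kappa+\eta(D-\lambda)\le\lambda-\mu$. So $(a,\theta,\eta,\kappa)$ is bounded, and (i) follows by compactness. For $\gamma=0$, the conditions \eqref{eq:nec} are also sufficient for \eqref{eq:adm}, since $\cosh(at)$ is convex in $t^2$. We may then take $\theta=1+\eta$. The maximum of $\eta+\kappa s^2$ under the constraint just found is $(\lambda-\mu)/\sigma$, which proves (ii).

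For (iii) we may assume $\gamma>0$. Choose $\theta\in[0,1-\gamma^2)$ with $\kappa:=\theta\lambda-\mu>0$. Put $\eta=0$ and $\beta=\max\{\gamma,\gamma^2/(1-\theta)\}<1$. By convexity, for small $a$,
\begin{align*}
\cosh(at+\gamma z)-1&\le\beta\Big(\cosh\frac{\gamma z}\beta-1\Big)+(1-\beta)\Big(\cosh\frac{at}{1-\beta}-1\Big)\\
&\le(1-\theta)(\cosh z-1)+\kappa t^2,
\end{align*}
which implies \eqref{eq:adm}. Conversely, let $\eta=0$. Expanding \eqref{eq:adm} at the origin gives $(at+\gamma z)^2\le(1-\theta)z^2+2\kappa t^2$ for all $t,z\ge0$. Hence $\kappa>0$ and $\theta<1-\gamma^2$, and so $\mu<(1-\gamma^2)\lambda$.

For (iv), define $z_0>0$ by $\cosh z_0=1/(1-\lambda)$. At $t=1$ and $z=z_0$, inequality \eqref{eq:adm} gives $\cosh(a+\gamma z_0)\le(1-\mu)/(1-\lambda)$. So $a_p$ is at most the right side of \eqref{eq:closed}. Suppose that this right side is positive, and call it $a$. The function $\phi(x)=\cosh(a+\gamma\arcosh x)$ is concave on $[1,\infty)$, because $\gamma\tanh z\le\tanh(a+\gamma z)$. Let $\theta+\beta x$ be its tangent line at $x=\cosh z_0$. Since $\mu\ge0$, we have $a+\gamma z_0\le z_0$. Thus $\gamma\tanh(a+\gamma z_0)\le\tanh z_0$, which says that $\theta\ge0$. Put $\kappa=0$ and $\eta=\theta+\beta-1\ge\phi(1)-1>0$. Then \eqref{eq:adm} holds, and $\theta\lambda-\eta=1-(1-\lambda)\phi(\cosh z_0)=\mu$.
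\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}(i)]
The case $p=2$ is contained in Theorem~\ref{thm:main}, so let $\gamma>0$. Fix $\theta,\eta,\kappa$ as in Definition~\ref{def:ap} for $a=a_p$. We first choose $\eta'\in[0,\eta]$ such that
\begin{equation}\label{eq:flat}
\cosh(\gamma z)\le\theta+(1-\theta+\eta')\cosh z\quad(z\ge0),\qquad c:=\kappa+(\eta-\eta')D>0 .
\end{equation}
If $\kappa>0$, take $\eta'=\eta$. If $\kappa=0$, then $\eta>0$ by \eqref{eq:nec}, and $1-\theta+\eta>0$ because $\cosh(\gamma z)$ is unbounded. In this case the continuous function $(\cosh(\gamma z)-\theta)/\cosh z$ is strictly less than $1-\theta+\eta$, by \eqref{eq:adm} with $t=s$, and it tends to $0$ at infinity. So any $\eta'<\eta$ close enough to $\eta$ will do.

Let $R\ge R_0+2s$ and $R+2s\le R'\le L$. Take $\chi$ and $Z$ from \eqref{eq:chi} and $h$ from \eqref{eq:h}, and put
\[
\zeta=\chi e^{ph/2},\qquad u=f^{p/2}\zeta,\qquad E_{xy}=\nabla_{xy}f\,\nabla_{xy}(f^{p-1}\zeta^2).
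\]
By \eqref{eq:green},
\begin{equation}\label{eq:E}
\frac12\sum_{x,y}w_{xy}E_{xy}\le\mu\sum u^2m .
\end{equation}
We bound $E_{xy}$ from below on each edge, writing $u_x$ for $u(x)$ and so on.

\emph{Edges with $\chi_x=\chi_y$.} If $u_xu_y>0$, write $u_x/u_y=e^z$. Direct computation gives
\[
E_{xy}=2u_xu_y\Big[\cosh z-\cosh\Big(h_x-h_y+\Big(1-\frac2p\Big)z\Big)\Big].
\]
We have $2u_xu_y\cosh z=u_x^2+u_y^2$ and $|h_x-h_y|\le a\rho(x,y)$. Therefore \eqref{eq:adm} and \eqref{eq:flat} give
\begin{equation}\label{eq:edge1}
E_{xy}\ge\theta|\nabla_{xy}u|^2-k_{xy}(u_x^2+u_y^2),\qquad k_{xy}=\begin{cases}\eta'&\text{if }h_x=h_y,\\ \eta+\kappa\rho^2(x,y)&\text{otherwise.}\end{cases}
\end{equation}
By continuity in $f_x$ and $f_y$, this also holds when $u_xu_y=0$.

\emph{Edges with $\chi_x\ne\chi_y$.} Put $\omega_{xy}=1$ if $D<\infty$, and $\omega_{xy}=\rho^2(x,y)$ if $D=\infty$. We claim that
\begin{equation}\label{eq:edge2}
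E_{xy}\ge\theta|\nabla_{xy}u|^2-C\omega_{xy}\big(f_x^pe^{ph_x}+f_y^pe^{ph_y}\big).
\end{equation}
For $D<\infty$ this is immediate from $|\nabla_{xy}h|\le as$. Let $D=\infty$, so that $\theta<1-\gamma^2$. Suppose that $f_x\ge f_y$, and put $F=f^{p/2}$, $I=\zeta_x|\nabla_{xy}F|$ and $J=F_x|\nabla_{xy}\zeta|$. Write
\[
E_{xy}=(f_x-f_y)(f_x^{p-1}-f_y^{p-1})\zeta_x^2+(f_x-f_y)f_y^{p-1}(\zeta_x^2-\zeta_y^2).
\]
The first term is at least $(1-\gamma^2)I^2$. This is the Stroock--Varopoulos inequality, which amounts to $\cosh(\gamma z)-1\le\gamma^2(\cosh z-1)$. For the second term we use
\[
(f_x-f_y)f_y^{p-1}\le f_x^p-f_y^p\le2F_x|\nabla_{xy}F|,\qquad|\nabla_{xy}F|\le F_x,
\]
and find that its absolute value is at most $4IJ+2J^2$. Also $|\nabla_{xy}u|\le I+J$. Hence
\[
E_{xy}-\theta|\nabla_{xy}u|^2\ge(1-\gamma^2-\theta)I^2-6IJ-3J^2\ge-CJ^2 .
\]
Since $|\nabla_{xy}\zeta|\le C\rho(x,y)e^{ph_x/2}$, this proves \eqref{eq:edge2}.

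Now sum \eqref{eq:edge1} and \eqref{eq:edge2} over all edges, with $k_{xy}=0$ on edges of the second kind. For $x\in\Pi$ we have $\sum_yw_{xy}k_{xy}\le(\eta D+\kappa)m_x$. For $x\in X:=\Pi_{R+s}^{R'-s}$, both $\chi$ and $h$ are constant along all edges at $x$, and this bound improves by $cm_x$. Using \eqref{eq:E} and $Q(u)\ge\lambda\sum u^2m$, we get
\[
\mu\sum u^2m\ge(\theta\lambda-\eta D-\kappa)\sum u^2m+c\sum_Xu^2m-C\sum_Zf^pe^{ph}m .
\]
As $\theta\lambda-\eta D-\kappa\ge\mu$, it follows that
\[
c\,e^{paR}\sum_Xf^pm\le C\sum_{\Pi_{R_0}^{R_0+3s}}f^pe^{par}m+Ce^{pa(R+R')}\sum_{\Pi_L^{L+3s}}f^pe^{-par}m .
\]
Let $L\to\infty$ along a sequence on which the last sum tends to zero. Then let $R'\to\infty$ and replace $R$ by $R-s$.
\end{proof}

\section{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We construct a comb whose teeth act on the spine like a constant potential $\lambda$. Fix a finite $D'\in(\lambda,D]$. Put $q_0=\lambda+\sigma/2$ and $q_n=\lambda$ for $n\ge1$. Choose $\varepsilon_n\in(0,1)$ so small that
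\begin{equation}\label{eq:eps}
D'(1-\varepsilon_n)^2\ge\lambda(1+\varepsilon_n^2),\qquad\sum_{n\ge0}(n+1)q_n\varepsilon_n\le\frac\sigma2 .
\end{equation}
The vertices are the pairs $(n,k)\in\N_0^2$. The \emph{spine} vertices $(n,0)$ have measure $1$, and consecutive ones are joined by edges of weight $\sigma/2$. In the $n$th \emph{tooth}, $(n,k)$ and $(n,k+1)$ are joined by an edge of weight $q_n\varepsilon_n^{-2k}$, and
\[
m_{(n,k)}=q_n\varepsilon_n^{-2k}(1+\varepsilon_n^2)/D'\qquad(k\ge1).
\]
If $\lambda=0$, the teeth with $n\ge1$ are omitted. Then $\Deg=\sigma+\lambda\le D$ on the spine and $\Deg=D'$ elsewhere. Let $x_0=(0,0)$ and $\Pi=\{n\ge1\}$.

Give the edge from $(n,0)$ to $(n+1,0)$ the length $s(1-2^{-n-1})$. Give the edges of the teeth the length $\min\{s,D'^{-1/2}\}$, but shorten the first edge of each tooth until the intrinsic condition holds at $(n,0)$. This is possible because $\sigma s^2\le1$ and the spine edges are shorter than $s$. The resulting path metric is intrinsic, has finite balls and jump size $s$, and satisfies $|r(n,0)-sn|\le s$.

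Let $u\in C_0(V)$ and $u_n=u(n,0)$. Apply the inequality
\[
(X-Y)^2\ge(1-\varepsilon_n)X^2-(\varepsilon_n^{-1}-1)Y^2
\]
to each edge of the $n$th tooth. The energy of that tooth is then at least
\[
q_n(1-\varepsilon_n)u_n^2+\sum_{k\ge1}q_n\varepsilon_n^{-2k}(1-\varepsilon_n)^2u(n,k)^2\ge q_n(1-\varepsilon_n)u_n^2+\lambda\sum_{k\ge1}u(n,k)^2m_{(n,k)} .
\]
Put $T=u_0^2+\sum_n(u_{n+1}-u_n)^2$. By the Cauchy--Schwarz inequality, $u_n^2\le(n+1)T$. So \eqref{eq:eps} gives
\[
Q(u)-\lambda\sum u^2m\ge\frac\sigma2T-\sum_nq_n\varepsilon_nu_n^2\ge0 .
\]
The indicator function of $\{(1,0),\dots,(N,0)\}$ has Rayleigh quotient $\lambda+\sigma/N$. Hence $\mu_1(\Pi)=\mu_1(V)=\lambda$.

Let $f_\pm(n,0)=e^{\pm asn}$, and let $f_\pm=0$ off the spine. At $(n,0)$ with $n\ge1$,
\[
\Delta f_\pm=\big(\sigma(\cosh(as)-1)-\lambda\big)f_\pm=-\mu f_\pm .
\]
Off the spine, $\Delta f_\pm\ge0=-\mu f_\pm$. Each annulus of width $3s$ contains between one and seven spine vertices, so $\sum_{\Pi_R^{R+3s}}f_\pm^2m\asymp e^{\pm2aR}$.
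\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}(ii)]
\emph{Step 1: duality.} We claim that there are finitely many triples $t_i\in(0,s]$, $z_i\ge0$, $c_i>0$ such that, with $\alpha_i=at_i+\gamma z_i$,
\begin{gather}
\sum_ic_it_i^2\cosh z_i\le1,\qquad\sum_ic_i\cosh z_i\le D,\qquad\sum_ic_i(\cosh z_i-1)\ge\lambda,\label{eq:constr}\\
\sum_ic_i(\cosh z_i-\cosh\alpha_i)<\mu .\label{eq:obj}
\end{gather}
All four sums are linear in the measure $\nu=\sum c_i\delta_{(t_i,z_i)}$, which ranges over the convex cone of finitely supported nonnegative measures. The constraints \eqref{eq:constr} hold strictly for a single triple with $\lambda<c\cosh z<D$, $z$ large and $t$ small.

Suppose that the claim fails. Then the left side of \eqref{eq:obj} is at least $\mu$ whenever \eqref{eq:constr} holds. We use the Lagrange multiplier theorem \cite[\S8.3]{Lu}: if convex functions $\Psi,\Psi_j$ on a convex set satisfy $\Psi\ge\mu$ wherever all $\Psi_j\le0$, and all $\Psi_j<0$ at some point, then $\Psi+\sum_jy_j\Psi_j\ge\mu$ everywhere for some $y_j\ge0$. This gives $\kappa,\eta,\theta\ge0$, with $\eta=0$ if $D=\infty$, such that for every $\nu$,
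\[
\theta\lambda-\eta D-\kappa+\sum_ic_i\big[\theta+(1-\theta+\eta+\kappa t_i^2)\cosh z_i-\cosh\alpha_i\big]\ge\mu .
\]
Taking $\nu=0$, and then large point masses, shows that $a$ is $p$-admissible. This contradicts $a>a_p$ and proves the claim. The number $k$ of triples is positive, because $\mu<\lambda$.

\emph{Step 2: the graph.} Below, the sign $\pm$ is the one in the theorem. Choose $\epsilon\in\{1,-1\}$ with $(2-p)\epsilon=\mp p\gamma$. On $V=\Z^k$ with $x_0=0$, put
\[
m_n=e^{2\epsilon z\cdot n},\qquad w_{n,n+e_i}=\frac{c_i}2\sqrt{m_nm_{n+e_i}},\qquad\rho(n,n')=\sum_it_i|n_i-n_i'| .
\]
By \eqref{eq:constr}, the metric is intrinsic and $\Deg\le D$. Balls are finite and the jump size is at most $s$. For any function $v$,
\begin{equation}\label{eq:conj}
\sqrt{m_n}\,\Delta\Big(\frac v{\sqrt m}\Big)(n)=\sum_ic_i\Big(\frac{v(n+e_i)+v(n-e_i)}2-v(n)\cosh z_i\Big).
\end{equation}
The choice $v=1$ and \eqref{eq:constr} show that $\mu_1(V)\ge\lambda$.

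\emph{Step 3: the function.} The vector $b=(c_i\sinh\alpha_i)_i$ has positive entries. Let $P$ be the orthogonal projection onto $b^\perp$. For large $N$ put
\[
\Phi(n)=(N^2-|Pn|^2)_+,\qquad v(n)=e^{\pm\alpha\cdot n}\Phi(n),\qquad A=\sum_ic_i\cosh\alpha_i .
\]
Let $\xi$ be the random vector that equals $e_i$ with probability $c_ie^{\pm\alpha_i}/(2A)$ and $-e_i$ with probability $c_ie^{\mp\alpha_i}/(2A)$. Then $\mathbb E[P\xi]=0$, and
\[
\sum_ic_i\frac{v(n+e_i)+v(n-e_i)}2=Ae^{\pm\alpha\cdot n}\,\mathbb E[\Phi(n+\xi)].
\]
We claim that $\mathbb E[\Phi(n+\xi)]\ge(1-N^{-1/2})\Phi(n)$ for all $n$. If $\Phi(n)\ge\sqrt N$, this follows from
\[
\mathbb E[\Phi(n+\xi)]\ge N^2-|Pn|^2-\mathbb E|P\xi|^2\ge\Phi(n)-1 .
\]
If $0<\Phi(n)<\sqrt N$, then $|Pn|\ge N/2$. One of the $2k$ values of $\xi$ has $Pn\cdot\xi\le-|Pn|/\sqrt k$, and for that value $\Phi(n+\xi)\ge N/\sqrt k-1$. Its probability is bounded below independently of $N$, so $\mathbb E[\Phi(n+\xi)]\ge\sqrt N$ for large $N$. This proves the claim.

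By \eqref{eq:conj} and the strict inequality \eqref{eq:obj}, the function $v/\sqrt m$ is $\mu$-subharmonic on $\Z^k$ once $N$ is large. Let $f=v/\sqrt m$ on $\N_0^k$ and $f=0$ elsewhere. The inequality $\Delta f\ge-\mu f$ can fail only at points of the tube $\{\Phi>0\}$ that have a zero coordinate. There are finitely many of these, as all $b_i>0$. Remove a large cube that contains them, and let $\Pi$ be the end that contains the rest of the support of $f$.

On $\N_0^k$ we have $r(n)=t\cdot n$, and the choice of $\epsilon$ gives
\[
f^pm=e^{\pm par}\Phi^p .
\]
An annulus of width $3s$ contains a bounded number of points of $\N_0^k\cap\{\Phi>0\}$. It also contains such a point with $\Phi\ge N^2/2$, because there is a monotone lattice path from $0$ that stays within distance $2\sqrt k$ of the line $\R b$. Thus $\sum_{\Pi_R^{R+3s}}f^pm\asymp e^{\pm paR}$.
\end{proof}

\begin{example}[The constant in \eqref{eq:main}]\label{ex:const}
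Fix $L>0$ and let $s=L/N$ with $N\to\infty$. Take $V=\N_0$, $\Pi=\N$, $x_0=0$ and $\rho(n,n')=s|n-n'|$. Put $w_{-1,0}=0$ and
\[
w_{n,n+1}=\begin{cases}\sech(sn)\sech(s(n+1)),&0\le n<N,\\ s^{2(n-N+1)},&n\ge N,\end{cases}\qquad u(n)=\begin{cases}\sinh(sn),&n\le N,\\ 2^{n-N}\sinh L,&n\ge N.\end{cases}
\]
Let $m_n=s^2(w_{n-1,n}+w_{n,n+1})$ for $n\ne N$, and let $\lambda=s^{-2}(1-\sech s)$, which tends to $\frac12$. The addition formulas give $\Delta u=-\lambda u$ for $0<n<N$. For $n>N$ and small $s$ we have $-\Delta u/u=(\frac12-s^2)/(s^2+s^4)\ge\lambda$. Define $m_N$ by requiring $\Delta u(N)=-\lambda u(N)$. Then
\[
m_N\sim\frac{2s}{\sinh L\cosh L},\qquad\sum_{0<n<N}m_n\sim2s\tanh L,\qquad\sum_{n>N}m_n=O(s^4).
\]
So for small $s$ the metric is intrinsic and $\mu_1(\Pi)\ge\lambda$. Take $f=1$, $\mu=R_0=0$, $D=\infty$ and $R=L$. Then $a\to1$ and $|\Pi\cap\{r\ge L\}|/|\Pi|\to\sech^2L$. Hence the ratio of the two sides of the first inequality in \eqref{eq:main} tends to $1$.
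\end{example}

\begin{example}[Unbounded jumps]\label{ex:jump}
On $\N_0$ take $m=1$, $w_{n,n+1}=4^{-n}/2$, and the path metric with $\rho(n,n+1)=2^n$. This metric is intrinsic and has finite balls. The function $f=(1-\Delta)^{-1}1_{\{0\}}$ is positive, belongs to $\ell^2$, and is $(-1)$-subharmonic on $\N$. Since $\Deg\le1$, the equation at $n+1$ gives $f(n+1)\ge4^{-n-1}f(n)$. So $f(n)\ge2^{-n(n+1)}f(0)$, while $r(n)=2^n-1$. No exponential decay holds.
\end{example}

\section{Applications}

\begin{proof}[Proof of Corollary~\ref{cor:res}]
We use standard properties of the resolvent, for which see \cite{KLW}. Let $v$ have finite support $B'\subset B$, and let $u=(-\Delta-\mu)^{-1}v$. Then $\|u\|_2\le\|v\|_2/(\lambda-\mu)$, and $|u|$ is $\mu$-subharmonic on $V\setminus B'$. The proof of Theorem~\ref{thm:main} uses only that $r$ is nonnegative and $1$-Lipschitz with finite sublevel sets. So we may apply \eqref{eq:main} to $|u|$ with $r=\rho(\cdot,B')$, $R_0=0$ and $R=\rho(A,B)$. The operator bound follows by density.

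On the comb of Section~6, put $y_n=g_\mu(n,0)>0$. Since $g_\mu\ge0$ on the teeth, the equation at $(n,0)$ gives $y_{n+1}+y_{n-1}\le2\cosh(as)y_n$ for $n\ge1$. Thus $d_n=y_{n+1}-e^{-as}y_n$ satisfies $d_n\le e^{as}d_{n-1}$. A negative $d_n$ would force $y_j\to-\infty$. Hence $y_n\ge y_0e^{-asn}$, and the rate is attained.

Finally, $g_\mu$ is the increasing limit of the Dirichlet Green functions of the balls $B_L$. These have finite support and are $\mu$-subharmonic on $V\setminus\{x_0\}$. Apply Theorem~\ref{thm:lp}(i) to them and let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
As in \cite{Sh}, we treat short and long edges separately. Put $\ell=2/\sqrt\lambda$. Let $\tau:V\to[0,L]$ be $1$-Lipschitz with finite support, and let $A$ be the set of $x$ such that $\tau$ is constant on the closed ball of radius $\ell$ about $x$. Put $\varphi=\sinh(b\tau)$. Let $\psi=\varphi/2$ on $A$ and $\psi=\cosh(b\tau)$ off $A$. We claim that
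\begin{equation}\label{eq:voledge}
|\nabla_{xy}\varphi|^2\le\lambda\rho^2(x,y)\big(\psi(x)^2+\psi(y)^2\big).
\end{equation}
If $\rho(x,y)>\ell$, this follows from $|\nabla_{xy}\varphi|^2\le\varphi(x)^2+\varphi(y)^2$ and $\varphi\le2\psi$. If $\rho(x,y)\le\ell$ and $\nabla_{xy}\tau\ne0$, then $x,y\notin A$. In that case the convexity of $\cosh$ gives $|\nabla_{xy}\varphi|\le\frac12b\rho(x,y)(\psi(x)+\psi(y))$, which implies \eqref{eq:voledge}. Consequently, for every $U\subset V$,
\begin{equation}\label{eq:vol}
\frac12\sum_{x,y\in U}w_{xy}|\nabla_{xy}\varphi|^2\le\lambda\sum_U\psi^2m=\lambda\Big(\sum_U\varphi^2m-\frac34\sum_{U\cap A}\varphi^2m+|U\setminus A|\Big).
\end{equation}

Suppose that $|\Pi|=\infty$. Take $\tau=\min\{L,(R+\ell+L-r)_+\}$ and $U=\Pi$. The edges that leave $\Pi$ have finite total weight $W$, and they contribute at most $W\sinh^2(bL)$ to $Q(1_\Pi\varphi)$. Since $Q(1_\Pi\varphi)\ge\lambda\sum_\Pi\varphi^2m$, inequality \eqref{eq:vol} gives
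\[
\Big(\frac34|\Pi\cap B_R|-\frac W\lambda\Big)\sinh^2(bL)\le|\Pi\cap B_{R+L+2\ell}| .
\]
Fix $R$ so that the bracket is positive, and let $L$ vary.

Suppose that $|\Pi|<\infty$. Take $\tau=\min\{(r-R_0)_+,L,(R'-r)_+\}$ and $U=\overline\Pi$. Now $\varphi$ vanishes on $\partial\Pi$, so the left side of \eqref{eq:vol} equals $Q(1_\Pi\varphi)$. Letting $R'\to\infty$, we get
\[
\frac34\sinh^2(bL)\,|\Pi\cap\{r\ge R_0+L+\ell\}|\le|\overline\Pi| .
\]
This proves both bounds.

For the last assertion, fix $\beta>b$. On $\N_0$ with $\Pi=\N$, take $\rho(n,n')=t|n-n'|$, $w_{n,n+1}=e^{\pm2\beta tn}$ and $m_n=t^2(w_{n-1,n}+w_{n,n+1})$, where $w_{-1,0}=0$. The volume grows or decays like $e^{\pm2\beta R}$. The positive function $e^{\mp\beta tn}$ shows that $\mu_1(\Pi)\ge t^{-2}(1-\sech\beta t)$, and this exceeds $\lambda$ for small $t$.
\end{proof}

\end{document}
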